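# A short proof that the Steinberg module of the mapping class group is cyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broaddus proved that the reduced homology of the curve complex of a surface of genus $g\ge1$, closed or with one marked point, is generated over the mapping class group by one explicit nonzero class. We give a short proof using free curves in place of arc systems. Generation comes down to one relation and an Euler characteristic count. Nonvanishing comes from a colouring of curves defined by linear algebra. The proof uses no chord-diagram calculus, no Teichmüller space and no duality theory.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge 1$, and put $n=2g$. A *curve* is an essential, piecewise smooth, simple closed curve. The curve complex $\mathcal C$ has the isotopy classes of curves as vertices, and the sets of classes with disjoint representatives as simplices. The *Steinberg module* is the $\mathrm{Mod}(\Sigma)$-module
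$$\mathrm{St}(\Sigma)=\widetilde H_{n-2}(\mathcal C;\mathbb Z).$$
For a marked point $*$, the complex $\mathcal C(\Sigma,*)$ and the $\mathrm{Mod}(\Sigma,*)$-module $\mathrm{St}(\Sigma,*)$ are defined in the same way, with curves and isotopies avoiding $*$.

A *chain* is a sequence of curves $(c_1,\dots,c_n)$ in which consecutive curves meet in a single transverse crossing and other pairs do not meet. Send each nonempty proper subset of a chain to a boundary curve of its regular neighbourhood. This maps the subdivided boundary of an $(n-1)$-simplex into $\mathcal C$, and so gives a class $\langle c_1,\dots,c_n\rangle\in\mathrm{St}(\Sigma)$. The details are in §2.

**Theorem.** *Let $g\ge1$ and let $(c_1,\dots,c_n)$ be a chain.*

1. *The class $\langle c_1,\dots,c_n\rangle$ generates $\mathrm{St}(\Sigma)$ as a $\mathrm{Mod}(\Sigma)$-module.*
2. *Some homomorphism $\mathrm{St}(\Sigma)\to\mathbb Z$ takes the value $\pm1$ on this class.*
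3. *Broaddus's class $[\phi_0]\in\mathrm{St}(\Sigma)$ is the class of a chain. In both $\mathrm{St}(\Sigma)$ and $\mathrm{St}(\Sigma,*)$, the class $[\phi_0]$ is nonzero and generates the module.*

### Previous work

That $[\phi_0]$ is a nonzero generator is the main result of Broaddus [Br, Theorem 4.2 and Corollary 4.3]. He uses Harer's theorems [Har] to present the module by filling arc systems. He encodes these as chord diagrams, shows that disconnected diagrams vanish, and reduces every diagram to "salient" ones. His proof of nonvanishing is indirect. As in Ivanov–Ji [IJ], it rests on virtual duality for the mapping class group, and hence on a bordification of Teichmüller space. Ivanov and Ji asked for a proof of noncontractibility that uses the internal structure of $\mathcal C$.

The later work that I know builds on [Br]. Birman, Broaddus and Menasco [BBM] simplified the sphere representing the generator. Irmer [I] treated Broaddus's conjectured associahedral sphere using his theorem and the geometry of Teichmüller space. Fullarton and Putman [FP] constructed large quotients of $\mathrm{St}(\Sigma)$ from his presentation and the Steinberg module of $\mathrm{SL}_{2g}(\mathbb F_p)$.

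### What is new

* **Generation.** We keep Broaddus's idea of lengthening a tail, but apply it to free curves. A disconnected union of curves does not fill, so its class is zero by construction. This removes his vanishing proposition, the presentation, and the bookkeeping of chord diagrams, boundary cycles and parallel chords.
* **Nonvanishing.** We write down a simplicial map $\mathcal C\to S^{n-2}$ of degree $\pm1$ on the generator. This replaces duality theory and gives the stronger statement (2).
* **Fewer inputs.** We do not quote Harer's theorem that $\mathcal C$ is a wedge of spheres, or his equivalence between $\mathcal C$ and the arc complex at infinity.

### Results quoted

We quote two theorems. The second serves only to pass to the marked surface in §6.

**(A) Arc complexes are contractible** (Harer; see [Hat] or [HV, §4] for the short surgery proof). Let $R$ be a compact connected oriented surface other than a disc or sphere, and let $*$ be an interior point. The vertices of $\mathcal A(R)$ are the isotopy classes, rel $*$, of simple loops at $*$ that bound no disc. Its simplices are the sets of classes with representatives meeting only at $*$. Then $\mathcal A(R)$ is contractible.

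**(B) Forgetting the marked point** [Har, Lemma 3.6]. The equivariant map $p:\mathcal C(\Sigma,*)\to\mathcal C$ is a homotopy equivalence. For $g=1$ it is an isomorphism.

We also use three textbook facts.

*Geodesics* [FM, §1.2]. Fix a metric of constant curvature on $\Sigma$ and one geodesic in each isotopy class of curves. Distinct classes that have disjoint representatives have disjoint geodesics.

*Change of coordinates* [FM, §1.3.3]. The group $\mathrm{Mod}(\Sigma)$ acts transitively on isotopy classes of chains.

*The carrier lemma* [Bj, Lemma 10.1]. Suppose each simplex $\sigma$ of a complex $K$ is assigned a contractible subcomplex $Y_\sigma$ of a complex $Y$, with $Y_\tau\subset Y_\sigma$ whenever $\sigma\subset\tau$. Say that a map $K\to Y$ *follows* $(Y_\sigma)$ if it sends each simplex $\sigma_0\subset\dots\subset\sigma_k$ of the barycentric subdivision into $Y_{\sigma_0}$. Such a map exists, and any two are homotopic.

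## 2. Symbols

Call two isotopy classes *disjoint* if they have disjoint representatives. In particular, a class is disjoint from itself. For a finite nonempty set $X$ of classes, let $L(X)$ be the full subcomplex of $\mathcal C$ on the classes disjoint from every member of $X$. We say that $X$ *fills* if $L(X)$ is empty.

Let $G\subset\Sigma$ be a finite graph that is a nonempty union of curves, and let $U$ be a regular neighbourhood of $G$. Then:

$(\dagger)$ *Either some boundary circle of $U$ is essential, or $G$ is connected and cuts $\Sigma$ into discs.*

Indeed, no component of $U$ lies in a disc, since each contains an essential curve. So if every boundary circle bounds a disc, then $\Sigma$ is obtained from $U$ by attaching these discs.

**Lemma 1.** *If $X$ does not fill, then $L(X)$ is a cone.*

*Proof.* Let $G$ be the union of the geodesics of $X$. Every vertex $\gamma$ of $L(X)$ has a representative missing $G$: take its geodesic, pushed slightly aside if $\gamma\in X$. Hence $G$ does not cut $\Sigma$ into discs, and by $(\dagger)$ a regular neighbourhood of $G$ has an essential boundary circle $\theta(X)$. This is a vertex of $L(X)$. It is disjoint from every vertex $\gamma$ of $L(X)$, because the neighbourhood can be taken arbitrarily thin. ∎

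Let $\Delta$ be the complex in which every finite nonempty set of classes is a simplex. Let $\mathcal N\subset\Delta$ be the subcomplex of sets that do not fill. If $X\subset Y$ are simplices of $\mathcal N$, then $\theta(Y)\in L(Y)\subset L(X)$, so $\theta(Y)$ is disjoint from $\theta(X)$. Thus $X\mapsto\theta(X)$ is simplicial on the barycentric subdivision, and defines a map
$$\theta:\mathcal N\to\mathcal C$$
that follows $(L(X))$. This is the analogue for free curves of Harer's map on arc systems.

A *cactus* is a sequence of actual curves $(c_1,\dots,c_m)$ in which each $c_i$ meets $c_{i+1}\cup\dots\cup c_m$ in at most one point. Chains are cacti. So are systems of loops meeting only at a base point, and so are subsequences of cacti.

**Lemma 2.** *If a cactus of length $m$ fills, then its union is connected and cuts $\Sigma$ into $m-n+1$ discs. In particular, $m\ge n$.*

*Proof.* An essential boundary circle in $(\dagger)$ would miss the cactus. So its union $G$ is connected and cuts $\Sigma$ into $d\ge1$ discs. Build $G$ in the order $c_m,\dots,c_1$. Each curve raises the first Betti number by one, so $\chi(G)=1-m$. Hence $2-n=\chi(\Sigma)=1-m+d$. ∎

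A cactus $(c_1,\dots,c_n)$ gives an oriented simplex of $\Delta$, taken as usual to be zero if a vertex is repeated. By Lemma 2 its boundary is a cycle in $\mathcal N$. Define its *symbol* by
$$\langle c_1,\dots,c_n\rangle=\theta_*\big[\partial(c_1,\dots,c_n)\big]\in\mathrm{St}(\Sigma).$$
It depends only on the isotopy classes of the $c_i$. Symbols obey three rules, modelled on those of Lee and Szczarba [LS] for $\mathrm{SL}_n$.

* **(R1)** If the cactus does not fill, its symbol is $0$. Indeed, the simplex itself then lies in $\mathcal N$.
* **(R2)** For a cactus $(c_0,\dots,c_n)$ we have $\sum_{j=0}^n(-1)^j\langle c_0,\dots,\widehat{c_j},\dots,c_n\rangle=0$. This is $\partial\partial=0$.
* **(R3)** For $h\in\mathrm{Mod}(\Sigma)$ we have $h\langle c_1,\dots,c_n\rangle=\langle hc_1,\dots,hc_n\rangle$. Indeed, $h\theta$ and $\theta h$ both follow $(L(hX))$, so they are homotopic.

## 3. Generation

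**Proposition 3.** *Symbols of cacti span $\mathrm{St}(\Sigma)$.*

*Proof.* Choose $*$ outside the countably many chosen geodesics, and put $\mathcal A=\mathcal A(\Sigma)$. Forgetting the base point of each loop gives a simplicial map $u:\mathcal A\to\Delta$.

For a simplex $\sigma$ of $\mathcal C$, let $\mathcal A_\sigma\subset\mathcal A$ consist of the systems of loops that can be drawn missing the geodesics of $\sigma$. This is the arc complex of the piece containing $*$ when $\Sigma$ is cut along $\sigma$. It is contractible by (A). Put $\mathcal B=\bigcup_\sigma\mathcal A_\sigma$, and choose a map $f:\mathcal C\to\mathcal B$ following $(\mathcal A_\sigma)$.

If $X$ is a simplex of $u(\mathcal A_\sigma)$, then $\sigma\subset L(X)$. So $X$ does not fill, and $\theta(X)$ is disjoint from the curves of $\sigma$. Thus $\theta u$ is defined on $\mathcal B$ and sends $\mathcal A_\sigma$ into $L(\sigma)$. Both $\theta uf$ and the identity of $\mathcal C$ therefore follow the cones $(L(\sigma))$, and so they are homotopic. It follows that $\theta u:\mathcal B\to\mathcal C$ is onto in reduced homology.

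Let $z$ be a reduced $(n-2)$-cycle in $\mathcal B$. Since $\mathcal A$ is contractible, $z=\sum_k m_k\,\partial\alpha_k$, where the $m_k$ are integers and each $\alpha_k$ is an ordered system of $n$ loops. Each $\alpha_k$ is a cactus, and $(\theta u)_*[z]=\sum_k m_k\langle\alpha_k\rangle$. ∎

**Proposition 4.** *The symbol of any cactus is an integer combination of symbols of chains.*

*Proof.* Say that a cactus $(c_1,\dots,c_n)$ has a *$k$-tail* if, for every $i<k$, the curve $c_i$ crosses $c_{i+1}$ transversally and meets none of $c_{i+2},\dots,c_n$. Every cactus has a $1$-tail, and a cactus with an $n$-tail is a chain. So it suffices to express the symbol of a cactus with a $k$-tail, where $k<n$, by symbols of cacti with $(k+1)$-tails.

By (R1) we may assume that the cactus fills. By Lemma 2 it cuts $\Sigma$ into a single polygon. A point inside an edge of $c_1$ appears twice on the boundary of this polygon. Joining the two copies across the polygon gives a curve $c_0$ that crosses $c_1$ once and meets no other $c_i$. Then $(c_0,\dots,c_n)$ is a cactus, and (R2) gives
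$$\langle c_1,\dots,c_n\rangle=\sum_{j=1}^n(-1)^{j+1}\langle c_0,\dots,\widehat{c_j},\dots,c_n\rangle .$$
If $j\le k$, then $c_0\cup\dots\cup c_{j-1}$ does not meet $c_{j+1}\cup\dots\cup c_n$. The union is disconnected, so the $j$th term is zero by Lemma 2 and (R1). If $j>k$, the $j$th cactus begins with $c_0,\dots,c_k$ and has a $(k+1)$-tail. ∎

All chains lie in one $\mathrm{Mod}(\Sigma)$-orbit. So Propositions 3 and 4, together with (R3), prove part (1) of the Theorem.

## 4. Nonvanishing

We colour the curves with $n$ colours, in the manner of Sperner's lemma, so that no simplex of $\mathcal C$ carries every colour.

Let $H=H_1(\Sigma;\mathbb Q)$, with its intersection form. Orient curves arbitrarily, and use the same letter for a curve and its homology class. A *side* of a curve $\gamma$ is the image in $H$ of the first homology of a component of $\Sigma\setminus\gamma$. We also attach to $\gamma$ a linear map $T_\gamma:H\to H$.

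* If $\gamma$ is nonseparating, its only side is $\{x:x\cdot\gamma=0\}$. Put $T_\gamma x=(x\cdot\gamma)\gamma$.
* If $\gamma$ separates, it has two nonzero, mutually orthogonal sides, and $H$ is their direct sum. Let $T_\gamma$ be the projection onto one side along the other.

In both cases the sides are proper subspaces of $H$, and they are exactly the eigenspaces of $T_\gamma$.

**Lemma 5.** *If $\gamma$ and $\delta$ are disjoint curves, then $T_\gamma$ preserves each side of $\delta$.*

*Proof.* If $\gamma$ is nonseparating, let $Q=\gamma$. Otherwise let $Q$ be the component of $\Sigma\setminus\gamma$ that misses $\delta$. Let $E$ be the image of $H_1(Q;\mathbb Q)$ in $H$. One of the maps $T_\gamma$ and $1-T_\gamma$ has image $E$ and kills every class orthogonal to $E$. Call this map $T$. It has the same invariant subspaces as $T_\gamma$.

Let $W$ be the side of $\delta$ given by a component $R$ of $\Sigma\setminus\delta$. Since $Q$ is connected and misses $\delta$, it either lies in $R$ or misses $R$. In the first case $T(W)\subset E\subset W$. In the second case $W$ is orthogonal to $E$, so $T(W)=0$. ∎

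Fix a chain $(c_1,\dots,c_n)$. Its intersection matrix is skew, tridiagonal and of even size, with entries $\pm1$ next to the diagonal. The determinant is therefore $1$, so the $c_i$ form a basis of $H$. Put $V_i=\mathrm{span}(c_1,\dots,c_i)$, and define

> the *colour* of a curve $\gamma$ to be the least $i\in\{1,\dots,n\}$ such that $V_i$ lies in no side of $\gamma$.

Such an $i$ exists because $V_n=H$.

**Lemma 6.** *(a) A curve disjoint from $c_i$ does not have colour $i$. (b) No simplex of $\mathcal C$ carries all $n$ colours.*

*Proof.* (a) If $\gamma$ is disjoint from $c_i$, then the class $c_i$ lies in a side $W$ of $\gamma$. This settles the case $i=1$. Suppose that $i>1$ and $\gamma$ has colour $i$. Then $V_{i-1}$ lies in a side of $\gamma$. That side is $W$, because $c_{i-1}\cdot c_i\ne0$ and distinct sides are orthogonal. Hence $V_i\subset W$, a contradiction.

(b) Suppose that $\gamma_1,\dots,\gamma_n$ are disjoint and $\gamma_i$ has colour $i$. For $i\ge2$, choose a side $W_i$ of $\gamma_i$ containing $V_{i-1}$. It does not contain $V_i$, so $W_i\cap V_i=V_{i-1}$. Descending from $V_n=H$, we get
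$$W_2\cap\dots\cap W_n=V_1 .$$
By Lemma 5 the line $V_1$ is invariant under $T_{\gamma_1}$. It therefore lies in an eigenspace of $T_{\gamma_1}$, that is, in a side of $\gamma_1$. This contradicts the assumption that $\gamma_1$ has colour $1$. ∎

*Proof of part (2).* Let $S\subset\mathcal N$ be the boundary of the simplex $\{c_1,\dots,c_n\}$, an $(n-2)$-sphere. By Lemma 6(b), sending each curve of colour $i$ to $c_i$ defines a simplicial map $\kappa:\mathcal C\to S$.

The map $\kappa\theta:S\to S$ has no fixed point. To see this, let $x$ lie in the simplex $X_0\subset\dots\subset X_k$ of the barycentric subdivision of $S$, and pick $c_i\in X_0$. The $c_i$-coordinate of $x$ is positive. On the other hand, $\theta(x)$ lies in $L(X_0)$, which has no vertex of colour $i$ by Lemma 6(a). So the $c_i$-coordinate of $\kappa\theta(x)$ is zero.

A self-map of a sphere without fixed points is homotopic to the antipodal map, so it has degree $\pm1$. Therefore
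$$\kappa_*\langle c_1,\dots,c_n\rangle=(\kappa\theta)_*[S]=\pm[S]\in\widetilde H_{n-2}(S;\mathbb Z)\cong\mathbb Z. \qquad∎$$

## 5. Broaddus's class and the marked point

It remains to match our class with the one defined in [Br, §§4.2–4.3]. There $\phi_0=(x_1,\dots,x_n)$ is a system of loops at $*$ in which the ends of $x_i$ and $x_j$ alternate around $*$ exactly when $|i-j|=1$. Its class in $\mathrm{St}(\Sigma,*)$ is $\Psi_*[\partial\phi_0]$, where $\Psi$ is Harer's map. Its class in $\mathrm{St}(\Sigma)$ is the image of this under $p_*$.

We need only the definition of $\Psi$. It maps a flag $\beta_0\subset\dots\subset\beta_k$ of non-filling systems of loops into the simplex spanned by the essential boundary curves of regular neighbourhoods of the $\beta_i$. All these curves miss the loops of $\beta_0$. So on the sphere $\partial\phi_0$, both $p\Psi$ and $\theta u$ follow the cones $L(u(\beta))$. They are therefore homotopic, and
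$$p_*\Psi_*[\partial\phi_0]=\langle x_1,\dots,x_n\rangle .$$

Take a small disc about $*$ that meets each loop in two radii. For each $x_i$, replace these radii by the straight segment joining their outer ends. This does not change the free isotopy classes. The new curves cross once when $|i-j|=1$ and do not meet otherwise, so they form a chain. By parts (1) and (2), $[\phi_0]$ is a nonzero generator of $\mathrm{St}(\Sigma)$.

By (B), the map $p_*:\mathrm{St}(\Sigma,*)\to\mathrm{St}(\Sigma)$ is an isomorphism. It is equivariant for the surjection $\mathrm{Mod}(\Sigma,*)\to\mathrm{Mod}(\Sigma)$. Hence $[\phi_0]$ is also a nonzero generator of $\mathrm{St}(\Sigma,*)$. This proves part (3). ∎
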